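\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fw}{{\mathfrak w}}
\newcommand{\Cl}{{\rm Cl}}

\begin{document}
\title[Prescribed $2$-class groups and infinite towers]{Imaginary quadratic fields with a prescribed $2$-class group and an infinite $2$-class field tower}
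\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which finite abelian $2$-groups are the $2$-class group of an imaginary quadratic field with an infinite $2$-class field tower. We show that every group $(\Z/2)^a\times(\Z/4)^b\times \Z/2^m$ of rank at least three occurs in this way, for infinitely many fields and with no restriction on $m$. We also determine all triples of $2$-, $4$- and $8$-ranks which are compatible with an infinite tower. As a consequence, a group of exponent dividing four occurs if and only if it is neither cyclic nor the Klein four-group. The proofs combine R\'edei reciprocity with a Goldbach problem for primes in Chebotarev sets.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be an imaginary quadratic field, and let $G$ be the Galois group of its maximal unramified pro-$2$-extension. The abelianization of $G$ is the $2$-class group $\Cl_2(K)$. It is a classical problem to decide how much this abelianization says about the finiteness of $G$, that is, about the finiteness of the $2$-class field tower of $K$.

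At the two ends of the scale it says everything. If $\Cl_2(K)$ is cyclic then so is $G$, and if $\Cl_2(K)$ is the Klein four-group then the tower has length at most two \cite{Ta}. On the other hand the tower is infinite if the $2$-rank is at least five, by the theorem of Golod and Shafarevich \cite{GS,Ro}, and also if the $4$-rank is at least three, by a theorem of F. Hajir \cite{Ha}. The groups in between have been studied case by case. See \cite{BLS} for the group $(\Z/2)^3$, and see \cite{Wa} for the work on J. Martinet's question about groups of rank four. Martinet \cite{Ma}, B. Schmithals \cite{Schm} and R. Schoof \cite{Scho} found infinite towers below the Golod--Shafarevich bound. Their constructions prescribe the number of ramified primes and the way these primes split in an auxiliary field. They do not prescribe the class group.

The problem we consider is to determine the groups $A$ for which there is an imaginary quadratic field $K$ with $\Cl_2(K)\simeq A$ and with an infinite $2$-class field tower. It contains the problem of realizing $A$ as a $2$-class group at all. P. Morton \cite{Mo} showed that the $2$-, $4$- and $8$-ranks can be prescribed by splitting conditions. No such conditions are known for the higher ranks. A. Smith \cite{Sm} determined the distribution of $2\Cl_2(K)$, but his theorem concerns a typical field, whose $2$-rank is large. For a fixed $2$-rank and an arbitrary exponent, the closest result known to us is due to C. Dominguez, S. J. Miller and S. Wong \cite{DMW}. They realized every cyclic $2$-group by the circle method. The towers of their fields are of course finite.

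In this paper we solve the problem for all groups
\[
A=(\Z/2)^a\times(\Z/4)^b\times\Z/2^m
\]
of rank at least three, and for all groups of exponent dividing four. For example, for every $m\geq 1$ there are infinitely many imaginary quadratic fields with $2$-class group $\Z/2\times\Z/2\times\Z/2^m$ and an infinite $2$-class field tower. We also show that the two classical finiteness criteria above are the only ones which can be stated in terms of the $2$-, $4$- and $8$-ranks. We do not solve the problem for every $A$. The cases left open are the groups of rank two and exponent at least eight, and the groups with two or more cyclic factors of order at least eight. For these we prescribe only $A/8A$.

Our fields have discriminant $-Fq$ or $-Fpq$, where $F$ is a fixed product of primes. The large cyclic factor comes from an equation $p+Fq=4w^{2^{m-1}}$. For $F=1$ this device is the one in \cite{DMW}, and so is the idea of taking $w$ in a fixed square class in order to get the exact order. The infinite tower comes from the Hilbert class field of $\Q(\sqrt{5\cdot 461})$, as in \cite{Schm}. The factors $\Z/4$ are governed by dihedral fields of degree eight, as in \cite{Mo}. The last two requirements are splitting conditions on $p$ and $q$ in non-abelian fields. The main point is that they can be imposed together with the equation.

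The paper is arranged as follows. In Section 2 we recall the facts we need on R\'edei symbols and class field towers, and we fix a sequence of auxiliary primes. In Section 3 we compute the $2$-class groups of our fields. In Section 4 we solve the additive problem. The main results, Theorem~\ref{thm:ranks} and Theorem~\ref{thm:groups}, are proved in Section 5.
\\
\\
{\bf Notation:} Class groups are written additively. For a finite abelian $2$-group $C$, the $2^k$-rank of $C$ is the dimension of $2^{k-1}C/2^kC$ over $\F_2$. It is also the dimension of $C[2]\cap 2^{k-1}C$. For a finitely generated abelian group $B$ we put $d_2B=\dim_{\F_2}(B\otimes\F_2)$. We write $e(x)=e^{2\pi i x}$, and $\|x\|$ is the distance from $x$ to the nearest integer.

\section{R\'edei symbols and class field towers}
\subsection{R\'edei symbols}
A reference for this subsection is \cite{St}. Let $D\equiv 1\bmod 4$ be a fundamental discriminant, and let $C$ be the $2$-part of the narrow class group of $\Q(\sqrt D)$. The group $C[2]$ is generated by the classes of the ramified primes, subject to exactly one relation. If $D<0$, the relation says that the sum of all these classes is zero.

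Each divisor $a\equiv 1\bmod 4$ of $D$ defines a genus character $\chi_a\colon C\to\F_2$. We have $\chi_a=\chi_{D/a}$, and $(-1)^{\chi_a(\fa)}=\left(\frac{a}{N\fa}\right)$ for ideals $\fa$ prime to $a$. The characters attached to all but one of the prime discriminants dividing $D$ form a basis of ${\rm Hom}(C,\F_2)$.

Let $x\in C[2]\cap 2C$, and let $\chi$ be a genus character which vanishes on $C[2]$. We put
\[
\langle x,\chi\rangle=\chi(y),\quad\text{where } 2y=x.
\]
This is a well-defined bilinear pairing, and its left kernel is $C[2]\cap 4C$.

Now let $a,b,c$ be squarefree integers congruent to $1$ modulo $4$. Assume that no prime divides all three, and that the Hilbert symbols $(a,b)_v$, $(a,c)_v$, $(b,c)_v$ are trivial at every place $v$ of $\Q$. Then the R\'edei symbol $[a,b,c]\in\F_2$ is defined.

Let $\ell,\ell'\equiv 1\bmod 4$ be distinct primes with $\left(\frac{\ell}{\ell'}\right)=1$. We denote by $R(\ell,\ell')$ the unique cyclic quartic extension of $\Q(\sqrt{\ell\ell'})$ which is unramified at all finite primes. It is dihedral over $\Q$. We denote by $R(\ell,\ell)$ the quartic subfield of $\Q(\zeta_\ell)$. We shall use the following properties of the symbol, of which the symmetry is R\'edei's reciprocity law.

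\begin{thm}[see \cite{St}]
\label{thm:Redei}
The following statements hold whenever the symbols in them are defined.
\begin{enumerate}
\item The symbol $[a,b,c]$ is symmetric in $a,b,c$, and $[a,bb',c]=[a,b,c]+[a,b',c]$.
\item Let $D=ab$, let $c$ be a positive divisor of $D$, and let $x\in C[2]$ be the class of the ideal of norm $c$. If $x\in 2C$ and $\chi_a$ vanishes on $C[2]$, then $\langle x,\chi_a\rangle=[a,b,c]$.
\item Let $\ell,\ell'\equiv 1\bmod 4$ be primes, possibly equal, and let $c$ be prime to $\ell\ell'$. Then $[\ell,\ell',c]$ is the number modulo $2$ of places dividing $c$ which do not split completely in $R(\ell,\ell')$. Here the infinite place divides $c$ when $c<0$.
\end{enumerate}
\end{thm}

In particular, $[\ell,\ell,c]=0$ if and only if $c$ is a fourth power modulo $\ell$.

\subsection{A criterion for an infinite tower}
We need two standard results. Both are recalled in \cite[Sections 1 and 2]{Wa}. By the Golod--Shafarevich theorem \cite{Ro}, a number field $L$ has an infinite $2$-class field tower if
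\begin{equation}
\label{eq:GS}
d_2\Cl(L)\geq 2+2\sqrt{1+d_2\sO_L^\times}.
\end{equation}
By genus theory \cite{Je}, if $L/H$ is a quadratic extension of number fields in which $t$ places of $H$ ramify, finite or infinite, then
\begin{equation}
\label{eq:genus}
d_2\Cl(L)\geq t-1-d_2\sO_H^\times.
\end{equation}

The next two lemmas are due to Schmithals \cite{Schm}. We include the short proofs.

\begin{lem}
\label{lem:2305}
The $2$-class group of $k=\Q(\sqrt{2305})$ is cyclic of order divisible by $16$.
\end{lem}
\begin{proof}
Put $d=2305=5\cdot 461=48^2+1$. The unit $48+\sqrt d$ has norm $-1$, so the narrow and the ordinary class groups agree. Their $2$-part is cyclic and non-trivial, since $d$ has two prime factors. The product of the two ramified primes is principal. Hence the prime $\fl$ above $5$ has order $2$ in the class group.

Let $\fa=(2,\frac{1+\sqrt d}{2})$ and $\fb=(3,\frac{1+\sqrt d}{2})$. The elements $\frac{49+\sqrt d}{2}$ and $\frac{35+\sqrt d}{2}$ have norms $24$ and $-270$, and they are not divisible by any rational prime. Since $49\equiv 1$ and $35\equiv -1$ modulo $12$, we have
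\[
\left(\tfrac{49+\sqrt d}{2}\right)=\fa^3\fb,\qquad \left(\tfrac{35+\sqrt d}{2}\right)=\bar\fa\,\bar\fb^3\,\fl.
\]
Thus $[\fl]=[\fa]+3[\fb]=-8[\fa]$, and $[\fa]$ has order $16$.
\end{proof}

From now on $H$ is the unique cyclic extension of degree $16$ of $k$ which is unramified at all places. It is a totally real Galois extension of $\Q$ of degree $32$.

\begin{lem}
\label{lem:tower}
Let $K$ be an imaginary quadratic field whose discriminant is divisible by $5$, by $461$, and by a third prime $r$. Assume that $r$ is inert in $k$, or that $r$ splits completely in $H$. Then $K$ has an infinite $2$-class field tower.
\end{lem}
\begin{proof}
If $r$ is inert in $k$, then the principal prime $r\sO_k$ splits completely in $H/k$. So in both cases $H$ has at least $16$ primes above $r$. They all ramify in $L=KH$, and so do the $32$ real places of $H$. We have $d_2\sO_H^\times=d_2\sO_L^\times=32$. By \eqref{eq:genus},
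\[
d_2\Cl(L)\geq 48-1-32=15>2+2\sqrt{33}.
\]
Hence the tower of $L$ is infinite by \eqref{eq:GS}. The extensions $Kk/K$ and $H/k$ are unramified. Therefore $L/K$ is an unramified Galois $2$-extension, and the tower of $K$ is infinite as well.
\end{proof}

\subsection{A sequence of auxiliary primes}
We define distinct primes $\ell_1,\ell_2,\ldots$ and Galois number fields $\Omega_0\subseteq\Omega_1\subseteq\cdots$. We start with $\ell_1=5$ and $\ell_2=461$. Once $\ell_1,\ldots,\ell_n$ are chosen, we let $\Omega_n$ be the compositum of the fields $\Q(\sqrt{\ell_i})$ for $i\leq n$, of the fields $R(\ell_i,\ell_j)$ for $i<j\leq n$, and of $H$ if $n\geq 2$. For $n\geq 2$ we then let $\ell_{n+1}$ be any prime which splits completely in
\[
\Omega_n\left(\zeta_{4\ell_1\cdots\ell_n},\ \ell_1^{1/4},\ldots,\ell_n^{1/4}\right).
\]
Note that $461\equiv 1\bmod 5$ and $53^4\equiv 5\bmod 461$. Hence all $\ell_i$ are congruent to $1$ modulo $4$, and each is a fourth power modulo each of the others. In particular the fields $R(\ell_i,\ell_j)$ exist.

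\begin{lem}
\label{lem:auxiliary}
\mbox{}
\begin{enumerate}
\item $[\ell_i,\ell_j,\ell_h]=0$ whenever $i,j,h$ are not all equal.
\item $R(\ell_i,\ell_j)$ is totally real for $i\neq j$.
\item The maximal abelian subfield of $\Omega_n$ is $\Q(\sqrt{\ell_1},\ldots,\sqrt{\ell_n})$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By symmetry we may assume that $i<j<h$, or that $i=j\neq h$. In both cases $\ell_h$ splits completely in $R(\ell_i,\ell_j)$, and we apply Theorem~\ref{thm:Redei}(3).

(2) Let $C$ be the narrow $2$-class group of $\Q(\sqrt{\ell_i\ell_j})$. It is cyclic of order at least $4$. By (1) we have $[\ell_i,\ell_j,\ell_i]=[\ell_i,\ell_j,\ell_j]=0$. So Theorem~\ref{thm:Redei}(2) gives $C[2]\subseteq 4C$, and $|C|\geq 8$. The ordinary $2$-class group is therefore cyclic of order at least $4$. Hence $R(\ell_i,\ell_j)$ lies in the ordinary Hilbert class field, which is totally real.

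(3) The fields which generate $\Omega_n$ are tamely ramified with ramification indices at most $2$, and only at $\ell_1,\ldots,\ell_n$. Tame inertia groups are cyclic, so the same is true of $\Omega_n$. The statement now follows from the Kronecker--Weber theorem.
\end{proof}

\section{The $2$-class groups of certain imaginary quadratic fields}
\label{sec:class}
In this section we fix integers $n\geq b\geq 0$ and put $F=\ell_1\cdots\ell_n$. We consider primes $p$ and $q$, not dividing $F$, which satisfy the following conditions.
\begin{enumerate}
\item[(P)] $p\equiv 1\bmod 4$, and $p$ splits completely in $\Omega_n$.
\item[(Q)] $q\equiv 3\bmod 4$, $q$ splits completely in $\Omega_b$, and $\left(\frac{q}{\ell_i}\right)=-1$ for $b<i\leq n$.
\end{enumerate}
Let $Q$ be either $q$ or $pq$. Put $D=-FQ$, $K=\Q(\sqrt D)$ and $C=\Cl_2(K)$. We denote by $x_i\in C[2]$ the class of the prime above $\ell_i$, and we write $\chi_i=\chi_{\ell_i}$. If $Q=pq$, we denote by $\fp$ the prime above $p$ and by $x_p$ its class.

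\subsection{The first three ranks}
\begin{lem}
\label{lem:pairing}
\mbox{}
\begin{enumerate}
\item The classes $x_1,\ldots,x_n$, together with $x_p$ if $Q=pq$, form a basis of $C[2]$.
\item The classes $x_1,\ldots,x_b$, together with $x_p$ if $Q=pq$, form a basis of $C[2]\cap 2C$. The characters $\chi_1,\ldots,\chi_b$, together with $\chi_p$ if $Q=pq$, form a basis of the genus characters which vanish on $C[2]$.
\item Let $i,j\leq b$. If $i\neq j$ then $\langle x_i,\chi_j\rangle=0$. Moreover $\langle x_i,\chi_i\rangle=0$ if and only if $-Q$ is a fourth power modulo $\ell_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) is genus theory. Likewise $\chi_1,\ldots,\chi_n$, together with $\chi_p$ if $Q=pq$, form a basis of the genus characters. The primes $\ell_1,\ldots,\ell_n,p$ are squares modulo one another. So the matrix of values of these characters on the basis in (1) is diagonal. We have
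\[
(-1)^{\chi_i(x_i)}=\left(\frac{D/\ell_i}{\ell_i}\right)=\left(\frac{q}{\ell_i}\right),
\]
which is $1$ exactly when $i\leq b$. If $Q=pq$, the remaining diagonal entry is given by $\left(\frac qp\right)$, which is $1$ by the standing assumption \eqref{eq:pq} below. This proves (2).

For (3), note that the Hilbert symbols formed from two of the $\ell_h$, or from $-Q$ and some $\ell_i$ with $i\leq b$, are all trivial. So the symbols in the next formula are defined. By Theorem~\ref{thm:Redei} and Lemma~\ref{lem:auxiliary}(1),
\[
\langle x_i,\chi_j\rangle=[\ell_j,D/\ell_j,\ell_i]=\sum_{h\neq j}[\ell_j,\ell_h,\ell_i]+[\ell_j,-Q,\ell_i]=[\ell_i,\ell_j,-Q].
\]
If $i\neq j$, then $R(\ell_i,\ell_j)$ is a totally real subfield of $\Omega_b$. Hence every place dividing $-Q$ splits completely in it, and the symbol is $0$. If $i=j$, the symbol is $0$ if and only if $-Q$ is a fourth power modulo $\ell_i$.
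\end{proof}

Here and in the rest of the section, the case $Q=pq$ is considered only under the assumption
\begin{equation}
\label{eq:pq}
\left(\frac qp\right)=1.
\end{equation}
It holds automatically in our application, Proposition~\ref{prop:two primes}.

\begin{cor}
\label{cor:one prime}
Assume that $Q=q$. Then $C$ has $2$-rank $n$ and $4$-rank $b$. Its $8$-rank is the number of $i\leq b$ such that $-q$ is a fourth power modulo $\ell_i$.
\end{cor}
\begin{proof}
This follows from Lemma~\ref{lem:pairing}, since the left kernel of the pairing is $C[2]\cap 4C$.
\end{proof}

\subsection{A cyclic factor of prescribed order}
\begin{prop}
\label{prop:two primes}
Let $m\geq 3$ and $N=2^{m-1}$. Let $p$ and $q$ be primes satisfying {\rm (P)} and {\rm (Q)}, and let $w$ be an odd positive integer. Assume that
\begin{enumerate}
\item[(a)] $p+Fq=4w^N$;
\item[(b)] $\left(\frac pw\right)=-1$, and $\left(\frac{\ell_i}{w}\right)=1$ for all $i\leq b$;
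\item[(c)] $-pq$ is not a fourth power modulo $\ell_i$ for any $i\leq b$.
\end{enumerate}
Then
\[
\Cl_2\bigl(\Q(\sqrt{-Fpq})\bigr)\simeq(\Z/2)^{n-b}\times(\Z/4)^b\times\Z/2^m.
\]
\end{prop}
\begin{proof}
Since $p$ and $Fq$ are coprime, (a) shows that $w$ is prime to $D=-Fpq$. It also shows that $Fq$ is a square modulo $p$. By (P) so is $F$. Hence \eqref{eq:pq} holds, and Lemma~\ref{lem:pairing} applies.

The algebraic integer $\alpha=(p+\sqrt D)/2$ has norm $p(p+Fq)/4=pw^N$, and it is not divisible by any rational prime. So every prime factor of $w$ splits in $K$, and exactly one of the two primes above it divides $\alpha$. It follows that $(\alpha)=\fp\fw^N$ for an ideal $\fw$ of norm $w$. Let $y$ be the class of $\fw$. Then $Ny=x_p$, which has order $2$. Thus $y$ has order $2^m$, and $x_p\in 4C$. By (b),
\begin{equation}
\label{eq:y}
\chi_p(y)=1,\qquad \chi_1(y)=\cdots=\chi_b(y)=0.
\end{equation}

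By (c) and Lemma~\ref{lem:pairing}(3), the matrix $(\langle x_i,\chi_j\rangle)_{i,j\leq b}$ is the identity. Also $x_p$ lies in the left kernel of the pairing. Therefore, for $x\in C[2]\cap 2C$,
\begin{equation}
\label{eq:kernel}
\langle x,\chi_1\rangle=\cdots=\langle x,\chi_b\rangle=0\quad\Longrightarrow\quad x\in\{0,x_p\}.
\end{equation}
So $C$ has $2$-rank $n+1$, $4$-rank $b+1$ and $8$-rank $1$. This means that
\[
C\simeq(\Z/2)^{n-b}\times(\Z/4)^b\times\Z/2^{m'}\quad\text{for some } m'\geq m.
\]

Suppose that $m'>m$. Then the last coordinate of $y$ is divisible by $2$, so $y\equiv z\bmod 2C$ for some $z\in C[4]$. We have $2z\in C[2]\cap 2C$, and $\langle 2z,\chi\rangle=\chi(z)=\chi(y)$ for every genus character $\chi$ which vanishes on $C[2]$. By \eqref{eq:y} and \eqref{eq:kernel}, the element $2z$ is $0$ or $x_p$. In both cases it lies in the left kernel. Hence $\chi_p(y)=\langle 2z,\chi_p\rangle=0$, which contradicts \eqref{eq:y}. Therefore $m'=m$.
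\end{proof}

\section{A Goldbach problem with Chebotarev conditions}
\subsection{Well distributed sets of primes}
\begin{defn}
Let $c$ and $M\geq 1$ be coprime integers. A set $\sP$ of primes congruent to $c$ modulo $M$ is {\it well distributed in the class $c\bmod M$} if there is $\delta>0$ with the following property. For every $B>0$ we have
\[
\sum_{\substack{p\in\sP,\ p\leq Y\\ p\equiv c'\bmod Mh}}\log p=\frac{\delta Y}{\varphi(Mh)}+O\left(\frac{X}{(\log X)^B}\right),
\]
uniformly for $Y\leq X$, for $h\leq(\log X)^B$, and for $c'\equiv c\bmod M$ prime to $h$.
\end{defn}

\begin{lem}
\label{lem:SW}
Let $M$ be a multiple of $\ell_1\cdots\ell_n$. Let $c$ be prime to $M$ and a square modulo each of $\ell_1,\ldots,\ell_n$. Then the set of primes $p\equiv c\bmod M$ which split completely in $\Omega_n$ is well distributed in the class $c\bmod M$.
\end{lem}
\begin{proof}
We use the Siegel--Walfisz theorem for the fixed number field $\Omega=\Omega_n$ (see \cite{Mi}, \cite{Go}). For a Dirichlet character $\psi$ whose modulus is bounded by a fixed power of $\log X$, for $Y\leq X$ and for every $B$, it gives
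\[
\sum_{N\mathfrak P\leq Y}\psi(N\mathfrak P)\log N\mathfrak P=\epsilon_\psi Y+O\left(X(\log X)^{-B}\right).
\]
Here $\mathfrak P$ runs over the primes of $\Omega$, and $\epsilon_\psi$ is $1$ if $\psi\circ N$ is principal and $0$ otherwise. Primes which are ramified or have degree greater than one contribute $O(X^{1/2}\log X)$. So, up to this error, the left side is $[\Omega:\Q]$ times the sum of $\psi(p)\log p$ over the completely split primes $p\leq Y$.

By class field theory and Lemma~\ref{lem:auxiliary}(3), the characters modulo $Mh$ with $\epsilon_\psi=1$ are the $2^n$ products of the symbols $\left(\frac{\cdot}{\ell_i}\right)$. They all take the value $1$ at $c'$. Orthogonality of characters now gives the statement with $\delta=2^n/[\Omega:\Q]$.
\end{proof}

\subsection{Sums of two primes which are multiples of powers}
For unrestricted primes and $F=1$, the solubility of the next equation follows from a theorem of A. Perelli \cite{Pe}. A version with congruence conditions is in \cite{DMW}. On the minor arcs we use nothing about the primes except Parseval's identity, and this is why Chebotarev conditions are allowed.

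\begin{prop}
\label{prop:Goldbach}
Let $M$ be an even positive integer and $F$ a positive divisor of $M$. Let $E$ be a positive integer all of whose prime factors divide $M$, and let $\nu\geq 2$. For $i=1,2$ let $\sP_i$ be a set of primes which is well distributed in a class $c_i\bmod M$. Assume that $c_1+Fc_2\equiv E\bmod M$. Then for infinitely many positive integers $u\equiv 1\bmod M$ there are $p\in\sP_1$ and $q\in\sP_2$ with
\[
p+Fq=Eu^\nu.
\]
\end{prop}
\begin{proof}
We may take $0<c_i<M$. Put $\lambda_i(x)=\log(c_i+Mx)$ if $c_i+Mx\in\sP_i$, and $\lambda_i(x)=0$ otherwise. The polynomial
\[
g(v)=\frac{E(1+Mv)^\nu-c_1-Fc_2}{M}
\]
has integer coefficients. Let $V$ be a large integer and $X=g(V)$, so that $X\asymp V^\nu$. We set
\[
S_i(\alpha)=\sum_{x=1}^X\lambda_i(x)e(\alpha x),\qquad T(\alpha)=\sum_{x=1}^Xe(\alpha x),\qquad W(\alpha)=\sum_{v=1}^Ve(-\alpha g(v)).
\]
The integral
\[
I=\int_0^1S_1(\alpha)S_2(F\alpha)W(\alpha)\,d\alpha
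\]
is a weighted count of the solutions of $x+Fy=g(v)$. Each of them gives a solution $p=c_1+Mx$, $q=c_2+My$, $u=1+Mv$ of our equation. A single value of $v$ contributes $O(X(\log X)^2)$. So it is enough to show that $I\gg XV$.
\\
\\
{\bf The minor arcs.} We use Weyl's inequality in the following form \cite[Proposition 4.3]{GT}. Let $f$ be a real polynomial of degree at most $\nu$, with $v^\nu$-coefficient $\theta$, and let $0<\eta<1/2$. If $|\sum_{v\leq V}e(f(v))|\geq\eta V$, then there is a positive integer $h\ll\eta^{-O_\nu(1)}$ with $\|h\theta\|\ll\eta^{-O_\nu(1)}V^{-\nu}$.

We take $\eta=(\log X)^{-2}$. It follows that there is a constant $B\geq 1$ such that, with $P=(\log X)^B$, we have $|W(\alpha)|\leq V(\log X)^{-2}$ outside the set
\[
\mathfrak M=\bigcup_{h\leq P}\ \bigcup_{\substack{a\bmod h\\ (a,h)=1}}\left\{\frac ah+\beta\ :\ |\beta|\leq\frac PX\right\}.
\]
For large $X$ these arcs are disjoint modulo $1$. By the Cauchy--Schwarz inequality and Parseval's identity, $\int_0^1|S_1(\alpha)S_2(F\alpha)|\,d\alpha\ll X\log X$. Hence the complement of $\mathfrak M$ contributes $O(XV/\log X)$ to $I$.
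\\
\\
{\bf The major arcs.} Let $a/h$ be a reduced fraction with $h\leq P$, and let $|\beta|\leq FP/X$. We split the sum $S_i$ into residue classes modulo $h$ and sum by parts. Since $\sP_i$ is well distributed, we obtain
\[
S_i(a/h+\beta)=\kappa_i\,s_i(a/h)\,T(\beta)+O(XP^{-4}),
\]
where $\kappa_i>0$ is a constant and
\[
s_i(a/h)=\frac{\varphi(M)}{\varphi(Mh)}\sum_{\substack{x\bmod h\\ (c_i+Mx,\,h)=1}}e(ax/h).
\]
If a prime $r$ divides both $h$ and $M$, then the shift $x\mapsto x+h/r$ preserves the range of summation, and so $s_i(a/h)=0$. If $(h,M)=1$ and $\overline M$ is an inverse of $M$ modulo $h$, then
\[
s_i(a/h)=\frac{\mu(h)}{\varphi(h)}\,e(-a\overline Mc_i/h).
\]
In the latter case $Fa/h$ is also reduced, and for $u=1+Mv$ we get
\[
s_1(a/h)\,s_2(Fa/h)\,e(-ag(v)/h)=\frac{\mu(h)^2}{\varphi(h)^2}\,e(-a\overline MEu^\nu/h).
\]
Summing over $a$ and $h$ gives
\[
\mathfrak S_P(u)=\sum_{\substack{h\leq P\\ (h,M)=1}}\frac{\mu(h)^2}{\varphi(h)^2}\,\rho_h(Eu^\nu),
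\]
where $\rho_h$ is the Ramanujan sum. Note that $\mathfrak S_P(u)\ll\log P$.

Let $J(j)$ be the number of solutions of $x+Fy=j$ with $1\leq x,y\leq X$. The bound $|T(\beta)|\leq\min(X,\|\beta\|^{-1})$ gives
\[
\int_{|\beta|\leq P/X}T(\beta)T(F\beta)e(-j\beta)\,d\beta=J(j)+O(X/P).
\]
Since $\mathfrak M$ has measure $O(P^3/X)$, we conclude that
\begin{equation}
\label{eq:I}
I=\kappa_1\kappa_2\sum_{v=1}^VJ(g(v))\,\mathfrak S_P(1+Mv)+o(XV).
\end{equation}
\\
{\bf The singular series.} For squarefree $h$ prime to $M$ we have $|\rho_h(Eu^\nu)|\leq(h,u)$. Hence the complete series $\mathfrak S(u)=\lim_{P\to\infty}\mathfrak S_P(u)$ converges absolutely. As $M$ is even,
\[
\mathfrak S(u)=\prod_{r\nmid M}\left(1+\frac{\rho_r(Eu^\nu)}{(r-1)^2}\right)\geq\prod_{r>2}\left(1-\frac1{(r-1)^2}\right)>0,
\]
where $r$ runs over primes. Let $\tau$ be the divisor function. We have $\sum_{u\leq U}(h,u)\leq U\tau(h)$ for all $h$ and $U$. Therefore
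\[
\sum_{v=1}^V\left|\mathfrak S(1+Mv)-\mathfrak S_P(1+Mv)\right|\ll V\sum_{h>P}\frac{\tau(h)}{\varphi(h)^2}=o(V).
\]
Since $0\leq J(j)\leq X$, we may replace $\mathfrak S_P$ by $\mathfrak S$ in \eqref{eq:I}. Finally $J(g(v))=g(v)/F+O(1)\gg X$ for $V/2\leq v\leq V$. Hence $I\gg XV$, as required.
\end{proof}

\section{The main results}
\begin{thm}
\label{thm:ranks}
Let $r_2\geq r_4\geq r_8\geq 0$ be integers. The following are equivalent.
\begin{enumerate}
\item There is an imaginary quadratic field with an infinite $2$-class field tower whose class group has $2$-rank $r_2$, $4$-rank $r_4$ and $8$-rank $r_8$.
\item There are infinitely many such fields.
\item $r_2\geq 2$ and $(r_2,r_4)\neq(2,0)$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (2) implies (1). If (3) fails, then the $2$-class group is cyclic or the Klein four-group. The tower then has length at most two \cite{Ta}, so (1) fails.

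Assume (3). Put $n=r_2$, $b=r_4$ and $F=\ell_1\cdots\ell_n$. Choose $c\equiv 3\bmod 4$, prime to $F$, such that modulo $\ell_i$ the number $-c$ is a fourth power for $i\leq r_8$, a square but not a fourth power for $r_8<i\leq b$, and a non-square for $b<i\leq n$. By Lemma~\ref{lem:SW}, applied to $\Omega_b$, infinitely many primes $q\equiv c\bmod 4F$ split completely in $\Omega_b$. They satisfy (Q). By Corollary~\ref{cor:one prime}, the fields $\Q(\sqrt{-Fq})$ have the required ranks.

It remains to check the hypothesis of Lemma~\ref{lem:tower}. If $n\geq 3$, then $\ell_3$ splits completely in $H$. If $n=b=2$, then $q$ splits completely in $H\subseteq\Omega_2$. If $n=2$ and $b=1$, then $\left(\frac q5\right)=1$ and $\left(\frac q{461}\right)=-1$, so $q$ is inert in $k$. In each case the tower is infinite.
\end{proof}

\begin{cor}
\label{cor:exponent four}
Let $A$ be a finite abelian group of exponent dividing $4$. Then $A$ is the $2$-class group of an imaginary quadratic field with an infinite $2$-class field tower if and only if $A$ is neither cyclic nor isomorphic to $\Z/2\times\Z/2$.
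\end{cor}
\begin{proof}
This is the case $r_8=0$ of Theorem~\ref{thm:ranks}.
\end{proof}

\begin{thm}
\label{thm:groups}
Let $A=(\Z/2)^a\times(\Z/4)^b\times\Z/2^m$, where $a,b\geq 0$, $m\geq 1$ and $a+b\geq 2$. Then there are infinitely many imaginary quadratic fields $K$ such that $\Cl_2(K)\simeq A$ and the $2$-class field tower of $K$ is infinite.
\end{thm}
\begin{proof}
For $m\leq 2$ this follows from Theorem~\ref{thm:ranks}. Assume that $m\geq 3$. Put $n=a+b$, $F=\ell_1\cdots\ell_n$ and $N=2^{m-1}$. Fix a prime $w_0\equiv 1\bmod 4F$, and put
\[
M=4Fw_0,\qquad E=4w_0^N.
\]
Note that $-E$ is a non-zero square modulo each $\ell_i$. So by the Chinese remainder theorem there is an integer $c_2\equiv 3\bmod 4$, prime to $M$, such that
\begin{enumerate}
\item[(i)] for $i\leq b$, the number $c_2$ is a square modulo $\ell_i$, and $-Ec_2$ is not a fourth power modulo $\ell_i$;
\item[(ii)] for $b<i\leq n$, the number $c_2$ is not a square modulo $\ell_i$;
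\item[(iii)] $-Fc_2$ is not a square modulo $w_0$.
\end{enumerate}
Put $c_1=E-Fc_2$. Then
\[
c_1\equiv 1\bmod 4,\qquad c_1\equiv E\bmod F,\qquad c_1\equiv-Fc_2\bmod w_0.
\]
In particular $c_1$ is prime to $M$, and it is a square modulo each of $\ell_1,\ldots,\ell_n$.

Let $\sP_1$ be the set of primes congruent to $c_1$ modulo $M$ which split completely in $\Omega_n$. Let $\sP_2$ be the set of primes congruent to $c_2$ modulo $M$ which split completely in $\Omega_b$. Both sets are well distributed by Lemma~\ref{lem:SW}. By Proposition~\ref{prop:Goldbach} with $\nu=2N$, for infinitely many $u\equiv 1\bmod M$ there are $p\in\sP_1$ and $q\in\sP_2$ with
\[
p+Fq=Eu^{2N}=4w^N,\quad\text{where } w=w_0u^2.
\]

The primes $p$ and $q$ satisfy (P) and (Q). The integer $w$ is odd, and the equation shows that it is prime to $Fpq$. By (iii) and the choice of $w_0$,
\[
\left(\frac pw\right)=\left(\frac{c_1}{w_0}\right)=-1,\qquad\left(\frac{\ell_i}{w}\right)=\left(\frac{\ell_i}{w_0}\right)=1.
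\]
For $i\leq b$ we have $-pq\equiv-Ec_2\bmod\ell_i$, and this is not a fourth power by (i). Hence Proposition~\ref{prop:two primes} shows that $K=\Q(\sqrt{-Fpq})$ has $2$-class group $A$.

Since $n\geq 2$, the discriminant of $K$ is divisible by $5$ and $461$, and $p$ splits completely in $H\subseteq\Omega_n$. So the tower of $K$ is infinite by Lemma~\ref{lem:tower}. Different values of $u$ give different pairs $(p,q)$, and hence different fields.
\end{proof}

\begin{rmk}
\label{rmk:realization}
The assumption $a+b\geq 2$ was used only to make the tower infinite. Without it, the same proof for $m\geq 3$, and Corollary~\ref{cor:one prime} for $m\leq 2$, give the following statement. Every finite abelian $2$-group $A$ such that $4A$ is cyclic is the $2$-class group of infinitely many imaginary quadratic fields. For cyclic $A$ this is the theorem of \cite{DMW}.
\end{rmk}

\begin{ex}
Take $n=2$, $b=1$ and $q=11$. The number $-11$ is a square but not a fourth power modulo $5$, and $\left(\frac{11}{461}\right)=-1$. By Corollary~\ref{cor:one prime}, the field $\Q(\sqrt{-5\cdot 11\cdot 461})$ has $2$-class group $\Z/2\times\Z/4$. This is the field of Schmithals \cite{Schm}, so the existence of one field for this particular group is due to him.
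\end{ex}

By Remark~\ref{rmk:realization}, the groups $\Z/2\times\Z/2^m$ and $\Z/4\times\Z/2^m$ are $2$-class groups of imaginary quadratic fields. Such a field has only three ramified primes, while our argument needs two fixed primes for the tower and two varying primes for the large cyclic factor. This leaves the following question.

\begin{question}
Let $m\geq 3$. Are $\Z/2\times\Z/2^m$ and $\Z/4\times\Z/2^m$ the $2$-class groups of imaginary quadratic fields with infinite $2$-class field towers?
\end{question}

\begin{thebibliography}{DMW}
\bibitem[BLS]{BLS} E. Benjamin, F. Lemmermeyer and C. Snyder, {\it Imaginary quadratic fields with $\Cl_2(k)\simeq(2,2,2)$}, J. Number Theory 103 (2003), 38--70.
\bibitem[DMW]{DMW} C. Dominguez, S. J. Miller and S. Wong, {\it Quadratic fields with cyclic $2$-class groups}, J. Number Theory 133 (2013), 926--939.
\bibitem[Go]{Go} L. J. Goldstein, {\it A generalization of the Siegel--Walfisz theorem}, Trans. Amer. Math. Soc. 149 (1970), 417--429.
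\bibitem[GS]{GS} E. S. Golod and I. R. Shafarevich, {\it On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261--272.
\bibitem[GT]{GT} B. Green and T. Tao, {\it The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012), 465--540.
\bibitem[Ha]{Ha} F. Hajir, {\it On a theorem of Koch}, Pacific J. Math. 176 (1996), 15--18; correction, ibid. 196 (2000), 507--508.
\bibitem[Je]{Je} W. Jehne, {\it On knots in algebraic number theory}, J. Reine Angew. Math. 311/312 (1979), 215--254.
\bibitem[Ma]{Ma} J. Martinet, {\it Tours de corps de classes et estimations de discriminants}, Invent. Math. 44 (1978), 65--73.
\bibitem[Mi]{Mi} T. Mitsui, {\it Generalized prime number theorem}, Japan. J. Math. 26 (1956), 1--42.
\bibitem[Mo]{Mo} P. Morton, {\it Density results for the $2$-classgroups of imaginary quadratic fields}, J. Reine Angew. Math. 332 (1982), 156--187.
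\bibitem[Pe]{Pe} A. Perelli, {\it Goldbach numbers represented by polynomials}, Rev. Mat. Iberoamericana 12 (1996), 477--490.
\bibitem[Ro]{Ro} P. Roquette, {\it On class field towers}, in: Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 231--249.
\bibitem[Schm]{Schm} B. Schmithals, {\it Konstruktion imagin\"arquadratischer K\"orper mit unendlichem Klassenk\"orperturm}, Arch. Math. 34 (1980), 307--312.
\bibitem[Scho]{Scho} R. Schoof, {\it Infinite class field towers of quadratic fields}, J. Reine Angew. Math. 372 (1986), 209--220.
\bibitem[Sm]{Sm} A. Smith, {\it $2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.
\bibitem[St]{St} P. Stevenhagen, {\it Redei reciprocity, governing fields and negative Pell}, Math. Proc. Cambridge Philos. Soc. 172 (2022), 627--654.
\bibitem[Ta]{Ta} O. Taussky, {\it A remark on the class field tower}, J. London Math. Soc. 12 (1937), 82--85.
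\bibitem[Wa]{Wa} V. Y. Wang, {\it On Hilbert $2$-class fields and $2$-towers of imaginary quadratic number fields}, J. Number Theory 160 (2016), 492--515; arXiv:1508.06552.
\end{thebibliography}
\end{document}
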